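\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\title[Boundary Smoothness]{Boundary Smoothness via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bdy}{\operatorname{bdy}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{abstract}
O'Farrell proved that a normalised continuous point derivation on the
algebra of holomorphic little Lipschitz functions on a bounded open
plane set is the limit of the difference quotients along every
nontangential sequence. We give a short proof that uses only the
Leibniz rule and the maximum principle in a disk.
\end{abstract}

\maketitle

\section{Introduction}

Let $U\subset\C$ be bounded, open and nonempty, and let $0<\alpha<1$.
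For $f:U\to\C$ and $\rho>0$, put
$$
\eta_f(\rho)=\sup\left\{\frac{|f(z)-f(w)|}{|z-w|^\alpha}:
z,w\in U,\ 0<|z-w|\le\rho\right\},
$$
and let $\kappa(f)=\sup_\rho\eta_f(\rho)$. The algebra $A=A_\alpha(U)$
consists of the holomorphic functions on $U$ in the little Lipschitz
class, which means that $\kappa(f)<\infty$ and $\eta_f(\rho)\to0$ as
$\rho\downarrow0$. It carries the norm
$$ \|f\|=\sup_U|f|+\kappa(f), $$
and it contains the constants and the identity function $z$. Its
elements are uniformly continuous, so they have well-defined values
on $\bdy U$.

A \emph{continuous point derivation} on $A$ at $b\in\bdy U$ is a
functional $\partial\in A^*$ satisfying
$$ \partial(fg)=f(b)\,\partial g+g(b)\,\partial f,
\quad\forall f,g\in A. $$
It is \emph{normalised} if $\partial z=1$. Lord and O'Farrell \cite{LO}
characterised the points that admit a nonzero continuous point
derivation, by the convergence of a series of Hausdorff contents.
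One may then ask whether such a derivation is a derivative in the
classical sense.

Write $z_n\to_{\mathrm{nt}}b$, and call the convergence
\emph{nontangential}, if $z_n\in U$, $z_n\to b$, and for some $t>0$
$$ \dist(z_n,\C\setminus U)\ge t|z_n-b|,\quad\forall n. $$
A segment $J$ ending at $b$ is a \emph{nontangential ray} if all its
points satisfy this inequality with a single $t>0$. Our purpose is to
give a simpler proof of the following theorem of O'Farrell
\cite{O14}, and hence of its corollary.

\begin{theorem}\label{T:main}
Let $0<\alpha<1$, let $b$ be a boundary point of the bounded open set
$U\subset\C$, and let $z_n\to_{\mathrm{nt}}b$. If $A_\alpha(U)$ has a
nonzero continuous point derivation at $b$, then it has exactly one
normalised continuous point derivation $\partial$ there, and
$$ \frac{f(z_n)-f(b)}{z_n-b}\to\partial f,
\quad\forall f\in A_\alpha(U). $$
\end{theorem}

\begin{corollary}\label{C:ray}
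If, in addition, $J$ is a nontangential ray to $b$, then
$$ \partial f=\lim_{J\ni z\to b}\frac{f(z)-f(b)}{z-b},
\quad\forall f\in A_\alpha(U). $$
\end{corollary}

The proof in \cite{O14} represents $\partial$ by a measure on
$\bdy U\times\bdy U$, and estimates the Cauchy transforms of several
associated distributions. Deterding \cite{D18} gave another proof of
the corollary, using the Cauchy integral formula, a Hausdorff content
estimate for contour integrals, and the series criterion of \cite{LO}.
Both arguments show that the difference quotients are uniformly bounded
functionals, and finish by quoting the density in $A$ of the functions
holomorphic near $b$ \cite[Lemma 1.1]{LO}. Approach through sets of
full area density, which we do not consider, is treated in
\cite{O16,D24}. For earlier results on uniform algebras, see
\cite{O74,Wang}.

Our method is to apply $\partial$ to the function
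$g(z)=(f(z)-f(a))/(z-a)$, where $a\in U$. By the Leibniz rule, the
difference quotient at $a$ differs from $\partial f$ by exactly
$(a-b)\,\partial g$. Two applications of the maximum principle show
that $(a-b)g$ tends to zero \emph{in the norm of $A$} as $a$ tends
nontangentially to $b$, and the theorem follows. We need no
representing measure, distribution, Hausdorff content, extension
theorem or density theorem.

The algebraic step has precedents. Division by $z-a$ is a classical
way to produce representing measures, going back to Bishop \cite{B},
and it is used in that spirit in \cite[Section 4]{O14} and \cite{D24}.
The formula for the error in \cite[Section 5]{O16} is essentially our
Lemma \ref{L:identity}, written in terms of Cauchy transforms. Applying
the maximum principle to a difference of translates is also a standard
device; cf.\ \cite{RST}. The simplification comes from estimating the
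norm of $g$ itself, so that nothing need be known about the structure
of $\partial$.

Throughout, $b\in\bdy U$, and $\B(a,r)$ is the closed disk with centre
$a$ and radius $r$. The set $U$ need not be connected.

\section{Quotients and Derivations}

\subsection{The quotient}
In this section and the next, fix $f\in A$ and $a\in U$. Let $g$ be
the holomorphic function on $U$ determined by
\begin{equation}\label{E:g}
 f(z)=f(a)+(z-a)g(z).
\end{equation}
We shall see in Lemma \ref{L:lip} that $g$ always belongs to $A$.

\subsection{The error term}
The Leibniz rule gives an exact formula.

\begin{lemma}\label{L:identity}
Let $\partial$ be a continuous point derivation on $A$ at $b$, and let
$c=\partial z$. If $g\in A$, then
$$ c\,\frac{f(a)-f(b)}{a-b}-\partial f=(a-b)\,\partial g. $$
\end{lemma}

\begin{proof}
The Leibniz rule gives $\partial1=2\,\partial1$, so $\partial$ vanishes
on constants. Applying $\partial$ to \eqref{E:g}, we get
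$\partial f=c\,g(b)+(b-a)\,\partial g$. Letting $z\to b$ in
\eqref{E:g}, we get $g(b)=(f(a)-f(b))/(a-b)$.
\end{proof}

\section{Estimates}\label{S:estimates}

Put $r=\frac13\dist(a,\C\setminus U)$, so that $\B(a,2r)\subset U$, and
put $M=\sup_U|g|$. If $h$ is holomorphic on an open set
$V\supset\B(a,r)$, then the maximum principle in that disk gives
\begin{equation}\label{E:max}
 \sup_V|h|=\sup\{|h(z)|:z\in V,\ |z-a|\ge r\}.
\end{equation}

\subsection{Estimate for the supremum}
We first apply \eqref{E:max} to $g$.

\begin{lemma}\label{L:sup}
We have $r^{1-\alpha}M\le\eta_f(\sqrt r)+\kappa(f)\,r^{(1-\alpha)/2}$.
\end{lemma}

\begin{proof}
By \eqref{E:max}, we need only consider $z\in U$ with
$\rho=|z-a|\ge r$. For these points, \eqref{E:g} gives
$$ r^{1-\alpha}|g(z)|\le\eta_f(\rho)\,(r/\rho)^{1-\alpha}. $$
The right side is at most $\eta_f(\sqrt r)$ if $\rho\le\sqrt r$, and at
most $\kappa(f)\,r^{(1-\alpha)/2}$ if $\rho>\sqrt r$.
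\end{proof}

\subsection{Estimate for the seminorm}
Next we apply \eqref{E:max} to the increments of $g$.

\begin{lemma}\label{L:lip}
We have $g\in A$ and $r\,\kappa(g)\le\eta_f(r)+2r^{1-\alpha}M$.
\end{lemma}

\begin{proof}
Let $s\in\C$, with $0<|s|\le r$. The function $h(z)=g(z+s)-g(z)$ is
holomorphic on the open set $V=\{z\in U:z+s\in U\}$, which contains
$\B(a,r)$. By \eqref{E:g},
$$ (z-a)h(z)=f(z+s)-f(z)-s\,g(z+s), $$
so \eqref{E:max} gives $r\sup_V|h|\le\eta_f(|s|)\,|s|^\alpha+M|s|$.
Dividing by $|s|^\alpha$ and taking the supremum over $0<|s|\le\rho$,
we obtain
\begin{equation}\label{E:eta}
 r\,\eta_g(\rho)\le\eta_f(\rho)+\rho^{1-\alpha}M,
 \qquad 0<\rho\le r.
\end{equation}
When $|z-w|>r$, we have simply
$|g(z)-g(w)|/|z-w|^\alpha\le2M/r^\alpha$. Together with the case
$\rho=r$ of \eqref{E:eta}, this proves the bound for $\kappa(g)$.
Finally, $M$ is finite by Lemma \ref{L:sup}, so $\kappa(g)<\infty$, and
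\eqref{E:eta} shows that $\eta_g(\rho)\to0$ as $\rho\downarrow0$. Thus
$g\in A$.
\end{proof}

\section{Proof of Theorem}

Let $\partial$ be any continuous point derivation at $b$, let
$c=\partial z$, and fix $f\in A$. Write $g_n$, $r_n$, $M_n$ for $g$,
$r$, $M$ when $a=z_n$. Since $z_n\to_{\mathrm{nt}}b$ and $b\notin U$,
we have
$$ t|z_n-b|\le3r_n\le|z_n-b|\to0. $$
Lemma \ref{L:sup} gives $r_n^{1-\alpha}M_n\to0$. Hence, by Lemma
\ref{L:lip}, $g_n\in A$ and
$$ r_n\|g_n\|\le\eta_f(r_n)+(2+r_n^\alpha)\,r_n^{1-\alpha}M_n\to0. $$
Lemma \ref{L:identity} now yields
\begin{equation}\label{E:limit}
 \left|c\,\frac{f(z_n)-f(b)}{z_n-b}-\partial f\right|
 =|z_n-b|\,|\partial g_n|
 \le\frac{3\|\partial\|}{t}\,r_n\|g_n\|\to0.
\end{equation}

If $c=0$, this forces $\partial f=0$ for every $f\in A$. So any nonzero
$\partial$ can be normalised by dividing by $c$. When $c=1$,
\eqref{E:limit} is the required formula, and it determines $\partial$
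uniquely. This proves Theorem \ref{T:main}. Corollary \ref{C:ray}
follows, because every sequence in $J\setminus\{b\}$ that tends to $b$
does so nontangentially. \qed

\medskip\noindent\textbf{Note.}
It was suggested in \cite{O14} that the theorem should also hold for
weak-star continuous point derivations on the big Lipschitz algebra,
consisting of all holomorphic $f$ on $U$ with $\kappa(f)<\infty$. The
same argument proves this. The inequalities of Section
\ref{S:estimates} did not use the condition $\eta_f(\rho)\to0$. Since
$\eta_f\le\kappa(f)$, they show that the functions $(z_n-b)g_n$ are
bounded in norm and tend uniformly to zero. On bounded subsets of a
Lipschitz space, the weak-star topology is that of pointwise
convergence \cite[Chapter 2]{Weaver}. Hence
$(z_n-b)\,\partial g_n\to0$, and the identity of Lemma
\ref{L:identity} gives the conclusion as before.

\end{document}
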